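\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\mathbf{x}}
\begin{document}

\title{\textbf{The Stability Threshold of Queuing Networks with Mobile Servers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider finite networks of FIFO servers that swap positions on a graph. Baccelli, Rybko, Shlosman and Vladimirov showed that such a network, on $K$ nodes of degree at most $g$, is transient when the inflow rate exceeds $(g+1)/K$. We weaken this condition to $\rho>1$, where $\rho$ is an explicit load defined for every graph and traffic. We then prove the converse, positive recurrence for all $\rho<1$, when the swaps are fast enough and, at any swap rate, on large mean-field versions of regular graphs. Without such a hypothesis the converse is false. With slow swaps, every odd cycle of length at least $5$ carries a transient network with $\rho<1$, and on certain regular graphs transience occurs already at $\rho=1/2+o(1)$.
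\end{abstract}
\noindent MSC: 60K25, 60K35, 60J27, 60G44.

\section{Introduction}

A network with mobile servers is built on a connected graph $G=(V,E)$ with $K$ nodes. Each node carries a server with a FIFO queue, and service times are exponential with mean $1$. Customers with destination $w$ enter at node $v$ as a Poisson flow of rate $\lambda_{v,w}$. A customer whose service ends within distance $1$ of its destination leaves. Any other customer picks uniformly a neighboring node closer to its destination and joins the queue there. Meanwhile the servers at the two ends of each edge swap places at rate $\beta>0$, and their queues travel with them.

In the mean-field version $G^N$, each node $v$ carries $N$ servers, each with the inflow rates $\lambda_{v,w}$. A transit customer picks one of the $N$ servers of its next node uniformly, and any two servers on adjacent nodes swap at rate $\beta/N$. Thus $G^1=G$.

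The model comes from \cite{BRS}. Suppose that every server has the same total inflow rate $\lambda$ and that $g$ is the maximal degree. The main finite-network result of Baccelli, Rybko, Shlosman and Vladimirov \cite{BRSV} is that, for all $\beta$ and $N$, the network is transient if
\begin{equation}\label{old}
\lambda>(g+1)/K.
\end{equation}
It is proved there for regular graphs and stated for general ones. We know of no earlier result on the other side of this bound.

After a long wait a customer finds its server at a nearly uniform node. It then leaves with probability close to $p_w=(\deg w+1)/K$, so it needs about $1/p_w$ services in all. This suggests the \emph{load}
\[
\rho=\sum_{v,w}\frac{\lambda_{v,w}}{\deg w+1}.
\]
Condition (\ref{old}) implies $\rho>1$, and on regular graphs the two are equivalent. Call the network \emph{stable} if it is positive recurrent. Our results are as follows.

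\begin{enumerate}
\item If $\rho>1$, the network is transient, for all $\beta$ and $N$ (Theorem \ref{Ttrans}). On a star with uniform destinations, for example, this lowers the bound (\ref{old}) from $1$ to less than $2/(K-1)$.

\item If $\rho<1$, the network is stable provided that $\beta\gamma\ge10^5g^2\log K$, where $\gamma$ is the smallest positive eigenvalue of the Laplacian of $G$. With a single destination no condition on $\beta$ is needed (Theorem \ref{Tfast}).

\item For every regular $G$ and every $\beta>0$ there is an $N_0$ such that $G^N$ is stable for all $N\ge N_0$ and all $\rho<1$. For other graphs we prove this with $N_0$ depending on $\rho$ (Theorem \ref{Tmf}).

\item The natural conjecture that $\rho<1$ always implies stability is false. It fails on every odd cycle with $K\ge5$ (Theorem \ref{Tcycle}). On a family of regular graphs with slow swaps, the onset of instability is asymptotically half of the bound (\ref{old}) (Theorem \ref{Thalf}).
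\end{enumerate}

The computation in \cite{BRSV} concerns states in which all queues are long. The converse requires control of the states in which some are long and others short. In a short queue the destination of the first customer is correlated with the positions of the servers, and this may divert traffic to the long queues. A short queue is also idle at times, which relieves them. In 2 and 3 we show that the second effect dominates. In 4 the first one does.

\section{Finite networks}

We first fix the notation and construct workloads whose drift can be computed exactly. Transience and stability are then both deduced from this drift. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Dynamics}

Let $K\ge2$, $N\ge1$, and label the $n=KN$ servers; labels do not affect recurrence. A state $\omega$ consists of the positions $\bx=(x_i)$ and of the words $q_i=(q_i(1),\dots,q_i(Q_i))$ listing the destinations at server $i$, head first. We assume $\rho>0$ and allow only destinations with positive inflow. The chain is then irreducible, with bounded rates. Its generator is $L$ and its semigroup is $P_t$. We put $I_i=\ind{Q_i=0}$, and a bar denotes an average over the servers. For a function $f(w,\bx)$ we write $f[j]=f(q_j(1),\bx)$ if $Q_j>0$, and $f[j]=0$ otherwise.

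The positions form a Markov chain of their own, with generator $\cS$ and uniform reversible law $\pi$. Let $r_{jk}(w,\bx)$ be the probability that a customer with destination $w$, served by $j$, goes next to $k$. It depends only on $w,x_j,x_k$, is at most $1/N$, and vanishes unless $x_j,x_k$ are adjacent. By exchangeability, for $j\ne k$,
\[
\pi(r_{jk})=s_w:=\frac{1-p_w}{n-1}.
\]
Let $a_{j,w}$ be the current rate at which customers with destination $w$, exogenous or transit, join server $j$. Then $\sum_wa_{j,w}\le A$ for any $A\ge g+\max_v\sum_w\lambda_{v,w}$. When $\rho\le1$ we take $A=3g$.

By \cite{CLR}, the interchange process on any finite weighted graph has the same spectral gap as a single random walk. On $G^N$ the nonzero eigenvalues of that walk are $\beta$ times those of the Laplacian of $G$ and, if $N>1$, the numbers $\beta\deg v$. Testing the Laplacian on the indicator of $v$ gives $\gamma\le2\deg v$, so the gap is at least $\beta\gamma/2$. For $i\neq j$ the pair $z=(x_j,x_i)$ is a Markov chain whose stationary weights are at least $1/(2K^2)$. Its transition kernel therefore satisfies
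\begin{equation}\label{mix}
|p_t(z,z')/\pi(z')-1|\le2K^2e^{-\beta\gamma t/2}.
\end{equation}
Let $R=(1-\cS)^{-1}$. Then $R^l=\EE e^{T_l\cS}$, where $T_l$ is a sum of $l$ independent unit exponentials. If $f$ depends on two positions only and $\pi(f)=0$, then
\begin{equation}\label{res}
|R^lf|\le2K^2\theta^l\|f\|_\infty,\qquad\theta=(1+\beta\gamma/2)^{-1}.
\end{equation}

\subsection{Martingales}

We will often use the following consequence of the exponential martingale inequality.

\smallskip\noindent(M) \emph{Let $X$ be a function of the state with bounded jumps, and let $\eta>0$. The probability that $|X(t)-X(0)-\int_0^tLX|\le\eta t+b$ for all $t$ tends to $1$ as $b\to\infty$, uniformly in the initial state.}\smallskip

The first lemma replaces a quantity read at the head of a queue by its prediction at the time of arrival.

\begin{lemma}\label{Lcorr}
Let $f(w,\bx)$ depend on two positions only and have $\pi$-mean zero for each $w$. Then $\Phi=\sum_{l\le Q_j}R^lf(q_j(l),\bx)$ satisfies $|\Phi|\le2K^2\|f\|_\infty/(1-\theta)$ and
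\[
L\Phi=-f[j]+\sum_wa_{j,w}R^{Q_j+1}f(w,\bx).
\]
\end{lemma}

\begin{proof}
The bound follows from (\ref{res}). Since $\cS R^l=R^l-R^{l-1}$, swaps contribute $\sum_l(R^l-R^{l-1})f(q_j(l),\bx)$. A service at $j$ moves each customer forward by one place. It contributes the opposite sum, minus $f[j]$. Arrivals give the last term.
\end{proof}

Put $c_w=1/(1+s_w)$ and $d_w=c_ws_w/p_w$. Then $c_w\in[\frac12,1]$ and $c_w+nd_w=1/p_w$, so $d_w\le1/(2N)$. Define
\[
U_i=\sum_{l\le Q_i}c_{q_i(l)},\qquad W_i=U_i+\sum_j\sum_{l\le Q_j}d_{q_j(l)}.
\]
If positions were resampled before every service, $W_i$ would be the expected work that the present customers will require from server $i$. We have
\begin{equation}\label{WU}
Q_i/2\le U_i\le Q_i,\quad W_i-W_k=U_i-U_k,\quad\max_iW_i\le(K+1)\max_iU_i.
\end{equation}
Let $e_j=d_w(p_w-\ind{\mathrm{dist}(x_j,w)\le1})$, let $f_{ji}=c_w(r_{ji}-s_w)$ for $j\neq i$, and let $f_{ii}=0$. Set
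\[
\cC=\sum_{j,w}a_{j,w}R^{Q_j+1}e_j,\qquad\cE_i=\sum_{j,w}a_{j,w}R^{Q_j+1}f_{ji},\qquad Z=\frac1n\sum_j\theta^{Q_j}.
\]

\begin{lemma}\label{Ldrift}
There are functions $\widetilde W_i$, with $\widetilde W_i-W_i$ bounded, such that
\[
L\widetilde W_i=\rho-1+I_i+\cC+\cE_i.
\]
Moreover $|\cC|+|\cE_i|\le C_1\theta Z$, where $C_1=3AK^3$.
\end{lemma}

\begin{proof}
The service of a customer with destination $w$ at $j$ changes $W_i$ on average by
\[
-c_w\ind{i=j}+c_wr_{ji}-d_w\ind{\mathrm{dist}(x_j,w)\le1}=-\ind{i=j}+e_j+f_{ji},
\]
because $d_wp_w=c_ws_w=1-c_w$. Exogenous arrivals contribute $\sum_{j,w}\lambda_{x_j,w}(d_w+c_w\ind{i=j})$. This depends on $x_i$ only and has mean $\rho$, so it equals $\rho-\cS\psi$ for some $\psi(x_i)$. Add to $W_i$ the function $\psi$ and the functions $\Phi$ of Lemma \ref{Lcorr} for all $e_j$ and $f_{ji}$. The last bound follows from (\ref{res}), as $|e_j|\le1/(2N)$ and $|f_{ji}|\le1/N$.
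\end{proof}

\subsection{Transience}

\begin{theorem}\label{Ttrans}
If $\rho>1$, then for all $\beta>0$ and $N\ge1$ the network is transient. With positive probability all queues grow linearly in time.
\end{theorem}

\begin{proof}
Fix $\eta>0$ and choose $l$ with $C_1\theta^l\le\eta$. Start all servers with the same word of length $m>l$, so that all $W_i$ equal some $W_0\ge m/2$. By Lemma \ref{Ldrift} and (M), there is a $b$ independent of $m$ such that, with probability at least $1/2$,
\[
|W_i(t)-W_0-(\rho-1)t|\le2\eta t+b\quad\text{for all }i,
\]
up to and including the first time when $\min_iQ_i<l$. On this event (\ref{WU}) gives
\[
Q_i\ge\max_kU_k-(\max_kW_k-W_i)\ge\frac{m/2+(\rho-1-2\eta)t-b}{K+1}-4\eta t-2b.
\]
For $\eta$ small and then $m$ large, the right side exceeds $l+ct$. So that time never comes.
\end{proof}

\subsection{Stability}

\begin{theorem}\label{Tfast}
Let $N\ge1$ and $\rho<1$. The network is stable if either
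\begin{enumerate}
\item[(a)] $\beta\gamma\ge10^5g^2\log K$, or
\item[(b)] all customers have the same destination.
\end{enumerate}
If $\beta\gamma\ge72gK^3$, the network with $\rho=1$ is not stable.
\end{theorem}

The proof rests on three lemmas. The first is a smooth form of the piecewise linear Lyapunov method of \cite{DW,DM}.

\begin{lemma}\label{Llyap}
Suppose that $X_1,\dots,X_n$ have bounded jumps and that, for all $i,k$,
\[
X_i-X_k\le Q_i-\tfrac12Q_k+C,\quad\max_jX_j\ge c\max_jQ_j-C,\quad LX_i\le-c+C\theta^{Q_i}.
\]
Then the network is stable.
\end{lemma}

\begin{proof}
For small $s>0$ we have $Le^{sX_i}\le se^{sX_i}(-c/2+C\theta^{Q_i})$. Choose $l$ with $C\theta^l\le c/4$, and let $H=\sum_ie^{sX_i}$. If $Q_i<l$, comparison with a longest queue gives $e^{sX_i}\le C'e^{-s\max_jQ_j/2}H$. Hence $LH\le-scH/8$ outside a finite set. Also $H$ tends to infinity with $\max_jQ_j$, so Foster's criterion applies (see \cite{MT}).
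\end{proof}

For bounded functions we write $h\preceq h'$ if $h+L\chi\le h'$ for some bounded $\chi$. This relation is transitive, and such inequalities can be added. Since $P_th-h=L\int_0^tP_sh\,ds$, we have $h\preceq P_th\preceq h$, and likewise $\int_0^tP_sh\,ds\preceq th$.

\begin{lemma}\label{Lcrit}
Let $\rho<1$. The network is stable if, for some $\kappa\in(0,\frac12]$, some $C$ and all $i$,
\begin{equation}\label{crit}
\kappa(\cC+\bar\cE)+\cE_i-\bar\cE\preceq\tfrac12\bar I+\tfrac\kappa2(1-\rho)+C\theta^{Q_i}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_i$ realize (\ref{crit}), and put $X_i=\widetilde W_i-\frac{1-\kappa}n\sum_k\widetilde W_k+\chi_i$. By Lemma \ref{Ldrift}, $LX_i\le-\frac\kappa2(1-\rho)+(C+1)\theta^{Q_i}$. The other conditions of Lemma \ref{Llyap} follow from (\ref{WU}).
\end{proof}

\begin{lemma}\label{Lidle}
If $0<\eta\le1/(2A)$, then $\eta^{Q_j}\preceq2I_j$. In particular $\ind{Q_j<l}\preceq2(2A)^lI_j$.
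\end{lemma}

\begin{proof}
The arrival rate to $j$ is at most $A$, so $L\eta^{Q_j}\ge(\eta^{-1}-1)\big[(1-A\eta)\eta^{Q_j}-I_j\big]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tfast}]
(a) Put $\tau=2\log(2K^2)/(\beta\gamma)$, so that $\theta\le\tau\le6\cdot10^{-5}g^{-2}$. By (\ref{mix}),
\[
p_\tau(z,z')\le2\pi(z'),\qquad\sum_{z'}|p_t(z,z')-\pi(z')|\le2e^{1-t/\tau}.
\]
For every $w$ we have $|R^lf_{ji}|\le H_l(x_j,x_i)$, where
\[
H_l(z)=\frac1N\,\EE\sum_{z'\text{ adjacent}}|p_{T_l}(z,z')-\pi(z')|.
\]
Pairs of adjacent nodes have $\pi$-mass at most $gN/(n-1)$, and $\EE e^{-T_l/\tau}\le\tau^l$. By reversibility, $\pi(H_l)\le2eg\tau^l/(n-1)$.

Let $h_j=H_{Q_j+1}(x_j,x_i)$, and let $\Pi$ count the rings of the service clock of $j$ in $[0,\tau]$. It is Poisson with mean $\tau$ and independent of the swaps, and $Q_j(\tau)\ge Q_j(0)-\Pi$. Therefore
\[
P_\tau h_j\le2\,\EE\sum_{l>(Q_j-\Pi)_+}\pi(H_l)\le\frac{8eg\tau}{n-1}\,\tau^{Q_j}\,\EE\tau^{-\Pi}\le\frac{8e^2g\tau}{n-1}\,\tau^{Q_j}.
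\]
With Lemma \ref{Lidle} this gives
\[
|\cE_i|\le A\sum_{j\ne i}h_j\preceq32e^2Ag\tau\,\bar I\le\tfrac18\bar I.
\]
So $\cE_i-\bar\cE\preceq\frac14\bar I$. Also $\cC+\bar\cE\le C_1Z\preceq2C_1\bar I$. Thus (\ref{crit}) holds for small $\kappa$.

(b) If $w$ is the only destination, then $LQ_i\le I_i+\lambda_{x_i,w}-1+\sum_jr_{ji}(w,\bx)$. Apart from $I_i$, this is a function of $\bx$ with mean $-p_w(1-\rho)$. Adding a function of $\bx$ to $Q_i$, we can replace it by its mean. Lemma \ref{Llyap} applies.

Finally let $\rho=1$ and $\beta\gamma\ge72gK^3$. Then $|\cC+\bar\cE|\le Z/4\preceq\bar I/2$. By Lemma \ref{Ldrift}, some $X$ with $X-\bar W$ bounded satisfies $LX\ge\bar I/2$. Under a stationary law $L(X\wedge k)$ has mean zero for each $k$, and so does $LX$, by dominated convergence. But $\bar I$ has positive mean.
\end{proof}

\section{Mean-field networks}

We now let $\beta$ be arbitrary and take $N$ large.

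\begin{theorem}\label{Tmf}
For every $G$, $\beta>0$ and $\varepsilon>0$ there is an $N_0$ such that the network on $G^N$ is stable whenever $N\ge N_0$ and $\rho\le1-\varepsilon$. If $G$ is regular, $N_0$ can be chosen independent of $\varepsilon$, so that stability holds for all $\rho<1$.
\end{theorem}

In this section $\rho\le1$ and $N\ge2$. Constants depend on $G$ and $\beta$, but not on $N$ or on the inflow rates. The first lemma says that no long queue attracts noticeably more than its share of the traffic.

\begin{lemma}\label{Ldec}
For every $\delta>0$ and all large $N$, $\ \cE_i-\bar\cE\preceq\delta Z+C_\delta\theta^{Q_i}$.
\end{lemma}

\begin{proof}
Write $R^lf_{ji}=\phi_l(w,x_j,x_i)$ for $j\ne i$. The function $\phi_l$ does not depend on $i,j$, and $|\phi_l|\le C\theta^l/n$. For $y\in V$ put
\[
F_y=\sum_{j,w}a_{j,w}\,\phi_{Q_j+1}(w,x_j,y),\qquad\xi_y=\ind{x_i=y}-1/K.
\]
Then $|F_y|\le CZ$ and $|\cE_k-F_{x_k}|\le C\theta^{Q_k}/n$ for all $k$. As each node carries $N$ servers,
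\begin{equation}\label{split}
\cE_i-\bar\cE\le\sum_yF_y\xi_y+C(\theta^{Q_i}+Z)/n.
\end{equation}
Let $\omega^{ik}$ be the state $\omega$ with the positions of $i$ and $k$ exchanged. We claim that for $t\le T$
\begin{equation}\label{sens}
|P_tF_y(\omega^{ik})-P_tF_y(\omega)|\le C_T\big(n^{-1/2}Z+n^{-1}(\theta^{Q_i}+\theta^{Q_k})\big).
\end{equation}

Drive both copies by the same Poisson clocks, with uniform marks. Each server has an arrival clock of rate $A$ and an exit clock of rate $1$. Each ordered pair $(j,j')$ has a clock of rate $1/N$, at which the head of $j$ moves to $j'$ with probability $Nr_{jj'}[j]$. Each unordered pair has a swap clock of rate $\beta/N$, effective if the positions are adjacent. The effect of a ring depends only on the states of the one or two servers involved.

Start with $\mathcal D_0=\{i,k\}$, and add a server to $\mathcal D_t$ when a clock linking it to a member rings. Servers outside $\mathcal D_t$ have the same state in both copies. We have $\EE|\mathcal D_t|\le2e^{(2+\beta)Kt}$, and by symmetry $\PP(j\in\mathcal D_t)\le C_T/n$ for $j\ne i,k$. The number $\Pi_j$ of rings of the exit and outgoing clocks of $j$ in $[0,T]$ is Poisson with mean at most $(K+1)T$. For $j\notin\mathcal D_t$ the rates $a_{j,w}$ in the two copies differ in total by at most $2|\mathcal D_t|/N$. So the $j$-th terms of $F_y$ differ at time $t$ by at most
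\[
\frac Cn\,\theta^{Q_j(0)-\Pi_j}\big(\ind{j\in\mathcal D_t}+|\mathcal D_t|/n\big).
\]
Since $|\mathcal D_t|\le n$, the Cauchy--Schwarz inequality gives (\ref{sens}).

Let $\Gamma(F,\xi)=L(F\xi)-FL\xi-\xi LF$. Differentiating $P_s(P_{T-s}F_y\cdot P_{T-s}\xi_y)$ in $s$, we get
\[
P_T(F_y\xi_y)=P_TF_y\cdot P_T\xi_y+\int_0^TP_s\Gamma(P_{T-s}F_y,P_{T-s}\xi_y)\,ds.
\]
The function $P_t\xi_y$ depends only on $x_i$ and is bounded by $e^{-\beta\gamma t}$. Hence only swaps of $i$ contribute to $\Gamma$, and by (\ref{sens}) $|\Gamma|\le C_T(n^{-1/2}Z+\theta^{Q_i})$. It follows that
\[
F_y\xi_y\preceq P_T(F_y\xi_y)\preceq\big(Ce^{-\beta\gamma T}+TC_Tn^{-1/2}\big)Z+TC_T\theta^{Q_i}.
\]
Insert this in (\ref{split}), and take first $T$ and then $N$ large.
\end{proof}

Lemma \ref{Lidle} bounds $Z$ by $\bar I$ only when $\theta$ is small. The next lemma removes this restriction.

\begin{lemma}\label{Lreg}
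If $G$ is regular, then $Z\preceq C_2\bar I$ for some $C_2$ and all large $N$.
\end{lemma}

\begin{proof}
Here $p_w=p$ and $s_w=s$ do not depend on $w$, and the exogenous rate at $x_i$ has mean $\rho p$. Add to $Q_i$ a function of $x_i$ that replaces this rate by its mean, and the functions $\Phi$ of Lemma \ref{Lcorr} for $r_{ji}-s$, $j\ne i$. The result $\widetilde Q_i$ satisfies $|\widetilde Q_i-Q_i|\le C$ and
\[
L\widetilde Q_i\le\rho p-1+(n-1)s+I_i+2|\cE_i|\le I_i+CZ.
\]
A service at $i$ changes $\widetilde Q_i$ by $-1+O(1/n)$, which is at most $-1/2$ for large $N$. Use $e^u\ge1+u+u^2/2$ for these jumps and $e^u\ge1+u$ for the others. This gives
\[
L\theta^{\widetilde Q_i}\ge\theta^{\widetilde Q_i}\big(c(1-I_i)-|\log\theta|\,L\widetilde Q_i\big)\ge c\theta^{Q_i}-C\theta^{Q_i}Z-CI_i.
\]
Averaging over $i$ yields $Z\preceq CZ^2+C\bar I$. By Lemma \ref{Lidle}, for every $l$,
\[
Z^2\le\theta^lZ+\frac1n\sum_j\ind{Q_j<l}\preceq\theta^lZ+2(2A)^l\bar I.
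\]
Choose $l$ with $C\theta^l\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmf}]
Apply Lemma \ref{Ldec} with $\delta=\kappa C_1$. For large $N$ the left side of (\ref{crit}) is then $\preceq2\kappa C_1Z+C\theta^{Q_i}$. If $G$ is regular, use Lemma \ref{Lreg} and take $\kappa\le1/(4C_1C_2)$. In general $Z\preceq\theta^l+2(2A)^l\bar I$. Take $l$ with $4C_1\theta^l\le\varepsilon$, and then $\kappa$ with $8\kappa C_1(2A)^l\le1$. In both cases Lemma \ref{Lcrit} applies.
\end{proof}

\section{Slow swaps}

In this section $N=1$. We show that the conditions of the last two theorems cannot simply be dropped. Both examples have translation-invariant traffic on a regular graph. The servers are labelled $0,\dots,K-1$, and $J=\{1,\dots,K-1\}$.

\subsection{The cyclic network}

\begin{theorem}\label{Tcycle}
For every odd $K\ge5$ there are translation-invariant inflow rates on the cycle $C_K$, with total rate $\lambda<3/K$ per node, for which the network is transient for all sufficiently small $\beta>0$.
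\end{theorem}

Put $p=3/K$, $s=(1-p)/(K-1)$, $v^\pm=v\pm(K-1)/2$ and $\lambda^0_{v,w}=K^{-1}\ind{w\in\{v,v^+,v^-\}}$. If $w\notin\{v,v^+,v^-\}$, exactly one neighbor of $v$ forwards customers with destination $w$ to $v$. Otherwise none does. Thus
\begin{equation}\label{bal}
K\lambda^0_{x_j,w}+\sum_kr_{kj}(w,\bx)=1.
\end{equation}
We perturb these balanced rates. For small $\delta>0$ and $\varepsilon=\delta^{3/2}$ let
\[
\lambda_{v,v^\pm}=\frac{1+\delta}K,\qquad\lambda_{v,v}=\frac{1-2\delta}K-\varepsilon,
\]
all other rates being zero. Then $\lambda=p-\varepsilon$.

The proof has three steps. We show that the words in the queues of $J$ stay well mixed, then that queue $0$ stays much shorter than $1/\beta$, and finally that the queues of $J$ grow. They grow because server $0$ hardly moves while its customers wait, and so delivers fewer of them than a long queue would.

Here $c,C$ depend only on $K$, and $o_\beta$ denotes a quantity that tends to $0$ with $\beta$, uniformly in the state, for fixed $\delta$. Start with queue $0$ empty and with independent uniform words of length $m$ in the other queues. Let $\sigma$ be the first time when $\min_{k\in J}Q_k<m/2$. We write $X\lesssim X'$ if, for every $\eta>0$,
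\[
\PP\Big(\int_0^t(X-X')\le\eta(t+m)\text{ for all }t\le\sigma\Big)\to1\quad\text{as }m\to\infty,
\]
and $X\approx X'$ if this holds both ways. By (M), $L\Psi\approx0$ for bounded $\Psi$. In particular $\phi\approx P_T\phi$ for bounded $\phi$.

Let $M=\lceil\delta^{-2}\rceil$, and let $\phi$ be a bounded function of $\bx$ and of the first $M$ letters of the queues of $J$. Write $\pi(\phi)$ for its average over $\bx$. Start from a state with $\min_{k\in J}Q_k\ge m/2$. Outside an event of probability $o(1)$ as $m\to\infty$, these letters at time $T$ are determined by the initial words and the service clocks, which are independent of the swaps. Hence
\begin{equation}\label{avg}
|P_T(\phi-\pi(\phi))|\le C\|\phi\|_\infty e^{-c\beta T}+o(1).
\end{equation}
As $T$ is arbitrary, $\phi\approx\pi(\phi)$.

Let $\mu_k(w)$ be the number of $w$'s among the first $M$ letters of $q_k$, divided by $M$. Put
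\[
h=\sum_{k\in J}\sum_w(\mu_k(w)-1/K)^2.
\]
The following lemma is proved in the Appendix.

\begin{lemma}\label{Lent}
$h\lesssim C\delta^2+o_\beta$.
\end{lemma}

For a function $\phi(w,\omega)$, equation (\ref{bal}) gives, before $\sigma$,
\begin{equation}\label{in}
\sum_wa_{0,w}\phi(w)=\frac1K\sum_w\phi(w)+\sum_w(\lambda_{x_0,w}-\lambda^0_{x_0,w})\phi(w)+\Delta(\phi),
\end{equation}
where
\[
\Delta(\phi)=\sum_{k\in J}\sum_wr_{k0}(w,\bx)\phi(w)\big(\ind{q_k(1)=w}-1/K\big).
\]
Define $\Delta^*(\phi)$ in the same way, with $\mu_k(w)$ in place of the indicator. Then $|\Delta^*(\phi)|\le C\sqrt h\max_w|\phi(w)|$.

Suppose that $|\phi|\le C$ and that $\phi$ changes by at most $C\beta$ at arrivals and services. Put $\Psi_\phi=\sum_{k\in J}\sum_{l\le M}(1-l/M)(r_{k0}\phi)(q_k(l),\omega)$, so that $|\Psi_\phi|\le CM$. A service at $k$ shifts the letters of $q_k$ by one place, and all other changes contribute $O(\beta M)$ to the drift. So, while the queues of $J$ are longer than $M$,
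\begin{equation}\label{smooth}
L\Psi_\phi=\Delta^*(\phi)-\Delta(\phi)+o_\beta.
\end{equation}
Finally, if $\phi=\phi(w,\bx)$ is invariant under rotations, then $\pi(r_{k0}\phi)$ does not depend on $w$. In this case $\pi(\Delta(\phi))=\pi(\Delta^*(\phi))=0$.

\begin{lemma}\label{Lshort}
Let $Y=\min(1,\beta Q_0)$. Then $I_0\lesssim\varepsilon$ and $Y\lesssim C\delta^{1/4}+o_\beta$.
\end{lemma}

\begin{proof}
By (\ref{in}) the arrival rate to server $0$ is $1-\varepsilon+\Delta(1)$, and $\Delta(1)\approx0$. By (M), with probability tending to $1$,
\[
\Big|Q_0(t)+\varepsilon t-\int_0^tI_0\Big|\le\eta(t+m)\quad\text{for all }t\le\sigma.
\]
Applying this at $\sup\{u\le t:Q_0(u)=0\}$ gives the first claim.

The function $\Psi=\sum_{l<Q_0}\min(1,\beta l)$ is nonnegative, starts at $0$ and has bounded jumps. So $0\lesssim L\Psi$ by (M). Also $L\Psi\le Y(\Delta(1)-\varepsilon)+\beta$. With $\zeta=\Delta^*(1)$, formula (\ref{smooth}) for $\phi=Y$ gives
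\begin{equation}\label{king}
\varepsilon Y\lesssim Y\zeta+o_\beta.
\end{equation}
Take $T=\delta^{-1/8}/\beta$ and start from a state with $\min_{k\in J}Q_k\ge m/2$. Write $Y(T)=Y(0)+(Y(T)-Y(0))$ and use (\ref{avg}) and $\zeta^2\le Ch$. We obtain
\[
P_T(Y\zeta)\le Ce^{-c\delta^{-1/8}}+\beta^2\,\EE(Q_0(T)-Q_0(0))^2+CP_Th+o(1).
\]
Let $\mathcal N(t)$ be the number of arrivals to server $0$ minus the number of rings of its service clock. Then $|Q_0(T)-Q_0(0)|\le2\sup_{t\le T}|\mathcal N(t)|$. By (\ref{smooth}), outside an event of probability $o(1)$, the process $\mathcal N+\Psi_1$ has drift $\zeta-\varepsilon+o_\beta$ on $[0,T]$. Its martingale part has variance at most $CM^2T$. The inequalities of Doob and Cauchy--Schwarz give
\[
\beta^2\,\EE(Q_0(T)-Q_0(0))^2\le C\delta^{-1/4}\Big(\varepsilon^2+\frac1T\int_0^TP_th\,dt\Big)+o_\beta+o(1).
\]
Now $Y\zeta\approx P_T(Y\zeta)$, and both $P_Th$ and $T^{-1}\int_0^TP_th\,dt$ are $\approx h$. By Lemma \ref{Lent}, $Y\zeta\lesssim C\delta^{7/4}+o_\beta$. The second claim follows from (\ref{king}).
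\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcycle}]
Fix $i\in J$. Put $\hat r=K^{-1}\sum_wr_{0i}(w,\bx)$ and $f=r_{0i}-\hat r$. Then $f$ is rotation invariant, has $\pi$-mean zero for each $w$, and $\sum_wf=0$. By (\ref{avg}), $\hat r\approx s$ and $r_{ki}[k]\approx s$ for $k\in J\setminus\{i\}$. Lemmas \ref{Lcorr} and \ref{Lshort} give
\begin{align*}
LQ_i&=\lambda-1+\sum_{k\in J\setminus\{i\}}r_{ki}[k]+\hat r(1-I_0)+f[0]\\
&\gtrsim-2\varepsilon+\sum_wa_{0,w}f(w)+\sum_wa_{0,w}u(w),
\end{align*}
where $u=R^{Q_0+1}f-f$.

Apply (\ref{in}) to $f$. The first term vanishes and $\Delta(f)\approx0$. The $\pi$-mean of $r_{0i}(x_0,\bx)$ is $0$, and that of $r_{0i}(x_0^\pm,\bx)$ is $1/(K-1)$. Hence
\[
\sum_wa_{0,w}f(w)\approx\frac{2\delta}K\Big(\frac1{K-1}-s\Big)+\Big(\frac{2\delta}K+\varepsilon\Big)s\ge\frac{2\delta}{K(K-1)}.
\]
Next, $|R^{l+1}f-R^lf|=|\cS R^{l+1}f|\le C\beta$. So $|u|\le C(Y+\beta)$ and (\ref{smooth}) applies to $u$. Also $\sum_wu=0$. Using (\ref{in}), the bound $2Y\sqrt h\le\delta^{-7/8}h+\delta^{7/8}Y$ and the two lemmas, we get
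\[
\sum_wa_{0,w}u(w)\gtrsim-C(\delta+\sqrt h)Y-o_\beta\gtrsim-C\delta^{9/8}-o_\beta.
\]
Choosing $\delta$ and then $\beta$ small, we obtain $LQ_i\gtrsim c\delta$. By (M), with probability tending to $1$, $Q_i(t)\ge m+c\delta t-2\eta(t+m)$ for all $i\in J$ and $t\le\sigma$. For small $\eta$ this forces $\sigma=\infty$, and the queues of $J$ grow linearly.
\end{proof}

\subsection{Regular graphs}

The gain over (\ref{old}) on the cycle is small. We now exhibit a gain by a factor $2$. Let $K$ be even and write $v^*=v+K/2$ for $v\in\mathbb Z/K\mathbb Z$. Let $H_K$ be the complete graph with the edges $\{v,v^*\}$ removed. It is regular of degree $g=K-2$. Take $\lambda_{v,v^*}=\lambda$ and no other inflow. Condition (\ref{old}) then reads $\lambda>1-1/K$.

\begin{theorem}\label{Thalf}
For all large even $K$, this network is stable for every $\beta>0$ if $\lambda\le\frac12-K^{-1}$. It is transient if $\lambda=\frac12+K^{-3/2}$ and $\beta\le K^{-4}$.
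\end{theorem}

Let $j^*$ be the server currently opposite to $j$, and write $k\sim j$ if $k\ne j,j^*$. Call a customer \emph{remote} if it sits opposite to its destination. Exogenous customers arrive remote. A remote customer moves after service to one of the $g$ adjacent servers, chosen uniformly, and is not remote there. All other customers leave after service. In particular, transit customers reach each server at rate at most $1$.

The mechanism is the following. Suppose that only queue $0$ is long. Its customers are rarely remote, so it forwards almost nothing. Each of its neighbors receives about $2\lambda-\lambda/g<1$, while it receives $2\lambda>1$ itself.

Put $\alpha=\beta g$, $\theta_1=1/(1+\alpha)$ and $\theta_2=1/(1+2\alpha)$. Let $\xi_{k,l}$ indicate that the $l$-th customer of $k$ exists and is remote, and let $\xi_k=\xi_{k,1}$. Define
\[
F_k=\sum_l\theta_1^l\xi_{k,l},\quad F'_k=\sum_l\theta_2^l\xi_{k,l},\quad D_k=\sum_{l\le Q_k}\theta_1^l,\quad T_k=F_k+\frac{Q_k-D_k}g.
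\]
Then $F'_k\le F_k\le T_k\le Q_k$ and $F_k\le D_k\le1/\alpha$. By Cauchy--Schwarz,
\begin{equation}\label{sq}
\alpha D_k^2\le Q_k/2,\qquad\text{and hence}\qquad3\alpha F_k^2\le Q_k+T_k.
\end{equation}

A service at $k$ changes $F_k$ by $\alpha F_k-\xi_k$ and $Q_k-D_k$ by $-\alpha D_k$. A remote customer ceases to be so at rate $\alpha$, and any other becomes remote at rate at most $\beta$. With $l=Q_k+1$ and $\lambda\le1$, this gives
\begin{equation}\label{LF}
LF_k\le-\xi_k+\beta D_k+\lambda\theta_1^l,\qquad LT_k\le-\xi_k+\lambda\theta_1^l+\tfrac2g(1-\theta_1^l).
\end{equation}
Let $k\neq j$, and let $\iota$ be $\ind{k=j^*}$ or $\ind{k\sim j}$. A service at $k$ changes $F_k'$ by $2\alpha F_k'-\xi_k$. A swap alters $\iota F'_k$ only if it moves $j$ or $k$, which happens at rate at most $2\alpha$. So
\begin{equation}\label{LF2}
L(\iota F'_k)\ge\iota\,(-\xi_k+\lambda\theta_2^l).
\end{equation}
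We will also use $LQ_j=\lambda-1+I_j+g^{-1}\sum_{k\sim j}\xi_k$, and $\theta_1^l-\theta_2^l\le\theta_1^l-\theta_1^{2l}\le\frac14$.

\medskip
\begin{proof}[Proof of Theorem \ref{Thalf}]
For stability take $X_j=Q_j+g^{-1}\sum_{k\ne j}(T_k-\ind{k=j^*}F'_k)$. By (\ref{LF}) and (\ref{LF2}),
\[
LX_j\le\lambda-1+\max(\lambda,2/g)+(\lambda/4+2/g)/g+I_j\le-1/K+I_j,
\]
and Lemma \ref{Llyap} applies.

We turn to transience. From now on bars denote averages over $J$, and $C$ is an absolute constant.

\emph{Step 1: workloads of the short queues.} For $j\in J$ put
\[
Y_j=Q_j+\frac1g\sum_{k\in J\setminus\{j\}}\big(T_k-\ind{k=j^*}F'_k\big),\qquad\zeta_j=\xi_0+\ind{j^*=0}.
\]
The sum has $g$ terms. By (\ref{LF}) and (\ref{LF2}), for large $K$,
\[
LY_j\le2\lambda-1+\frac{\xi_0}g-\frac1g\Big(\frac{3\lambda}4-\frac2g\Big)\ind{j^*\ne0}+I_j\le\frac{\zeta_j-0.37}g+I_j.
\]
To absorb the rare input $\zeta_j$, add to the state a fluid buffer $B_j\ge0$. It is filled at rate $\zeta_j/g$ and drained, when nonempty, at rate $1/(300g)$. The generator $L$ now includes this motion. The variables $y_j=Y_j-B_j-2\bar B$ satisfy
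\[
Ly_j\le-0.36/g+I_j.
\]
Let $S=\sum_{k\in J}(Q_k+T_k)$. Then $(1-1/g)S\le\sum_jY_j\le S$. If $Q_j=0$, then $Y_j\le S/(2g)\le\frac23\bar Y$, and therefore $y_j\le\frac23\bar y$.

\emph{Step 2: a quadratic Lyapunov function.} Let
\[
\cV(y)=\min_z\Big\{\sum_{j\in J}(y_j-z)_+^2+\frac{g+1}2z^2\Big\}.
\]
Let $z$ be the minimizer and $\partial_j=2(y_j-z)_+$. Then $\sum_j\partial_j=(g+1)z$, which implies $z\ge\max(0,\frac23\bar y)$. In particular $\partial_j=0$ when $Q_j=0$. Using $z+u$ as a trial value, we get for all increments $(\Delta_j)$ and all $u$
\begin{equation}\label{taylor}
\cV(y+\Delta)\le\cV(y)+\sum_j\partial_j\Delta_j+\sum_j(\Delta_j-u)^2+\frac{g+1}2u^2.
\end{equation}
The linear terms contribute to $L\cV$ at most
\[
-\frac{0.36}g(g+1)z\le-\frac{0.24}g\Big(1-\frac1g\Big)S+C\bar B.
\]
At an arrival or a service $\sum_j\Delta_j^2\le C$. With $u=0$, the quadratic terms of these events contribute at most $Cg$.

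Consider a swap of $k$ and $k'$, omitting below all terms with index $0$. For $j$ outside $\{k,k',k^*,k'^*\}$, the increment $\Delta_j$ equals $d=(\Delta F_k+\Delta F_{k'})/g$. With $u=2d/3$, these coordinates and the last term of (\ref{taylor}) give at most $(g+1)d^2/3$. We have
\[
(gd)^2\le(F_k+F_{k'})^2+(F_k^{\rm new}+F_{k'}^{\rm new})^2.
\]
The values $F_k^{\rm new}$, summed over the $g$ possible moves of $k$, add up to at most $D_k$. By (\ref{sq}) the sum of $\beta(g+1)d^2/3$ over all edges is at most
\[
\frac{g+1}{3g^2}\sum_{k\in J}(2\alpha F_k^2+2\beta D_k^2)\le\frac{2S}{9g}+\frac{CS}{g^2}.
\]
For the four remaining coordinates, $|\Delta_j-u|\le C(D_k+D_{k'}+D_{k^*}+D_{k'^*})/g$. They contribute at most $CS/g^2$ in total. Since $0.24-2/9>0.01$, for large $K$
\begin{equation}\label{LV}
L\cV\le-\frac S{100g}+Cg+C\bar B.
\end{equation}

\emph{Step 3: the buffers.} Fix $l_0$ with $\theta_1^{l_0}\le1/g$, and suppose $Q_0\ge l_0$. The indicator $\ind{j^*=0}$ is switched off at rate $2\alpha$ and on at rate $2\beta$. By (\ref{LF}), the function $\Phi_j=F_0+\ind{j^*=0}/(2\alpha)$ satisfies $0\le\Phi_j\le2/\alpha$ and $L\Phi_j\le3/g-\zeta_j$. For $\mathcal U_j=gB_j^2+2B_j\Phi_j+4\Phi_j/(g\alpha)$ we find
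\begin{align*}
L\mathcal U_j&\le2B_j\Big(\zeta_j-\frac1{300}\Big)+\frac{4\zeta_j}{g\alpha}+\Big(2B_j+\frac4{g\alpha}\Big)\Big(\frac3g-\zeta_j\Big)\\
&\le-\frac{B_j}{300}+\frac{12}{g^2\alpha}.
\end{align*}
By (\ref{LV}), for a suitable $C$ the function $\Theta=\cV+C\bar{\mathcal U}\ge0$ satisfies
\begin{equation}\label{LT}
L\Theta\le-\frac S{100g}-\bar B+Cg+\frac C{g^2\alpha}.
\end{equation}

\emph{Step 4: the long queue.} Let $Y_0=Q_0+g^{-1}\sum_{k\sim0}F'_k$. By (\ref{LF2}),
\[
LY_0\ge\lambda-1+\frac\lambda g\sum_{k\sim0}\theta_2^{Q_k+1}\ge2K^{-3/2}-\min\{1,\,2\beta(S+K)\}.
\]
Let $\varphi$ be the concave function with $\varphi(0)=0$ and $\varphi'(t)=\min(1,\sqrt{\Theta_0/t})$. Put $X=Y_0-200\alpha\varphi(\Theta)$. By concavity, $L\varphi(\Theta)\le\varphi'(\Theta)L\Theta$.

Where $\Theta\le\Theta_0$, inequality (\ref{LT}) and $\beta\le K^{-4}$ give $LX\ge2K^{-3/2}-CK^{-2}$. For the other region, note that $\Theta\le C'(1+S+\bar B)^2$, where primed constants may depend on $K$ and $\beta$. So for large $\Theta_0$ we have $L\varphi(\Theta)\le-c'\sqrt{\Theta_0}\le-1/(200\alpha)$ on $\{\Theta>\Theta_0\}$. Altogether
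\[
LX\ge K^{-3/2}\quad\text{on }\{Q_0\ge l_0\}.
\]
By (\ref{taylor}), applied in both directions, a jump changes $\Theta$ by at most $C'(1+\sqrt\Theta)$. Thus $X$ has bounded jumps. Also $X\le Q_0+1/\alpha$. Start with $Q_0$ very large and with all other queues and buffers empty. By (M), with positive probability $Q_0$ never falls below $l_0$ and grows linearly.
\end{proof}

\section{Conclusions}

\subsection{Relationship between the regimes}

By Theorems \ref{Ttrans} and \ref{Tfast}(b), the condition $\rho>1$ cannot be relaxed to a smaller load for any graph, $\beta$ or $N$, as long as the traffic is arbitrary. For a given traffic, the threshold is exactly $\rho=1$ when the swaps are fast, or when $G$ is regular and $N$ is large. In particular, large mean-field cycles are stable for every $\lambda<3/K$, so the metastability found in \cite{BRSV} does not extend below that value. With slow swaps the threshold is no longer a function of $\rho$ alone. On $H_K$, speeding up the servers moves the onset of instability from $\frac12+O(1/K)$ to $1-1/K$.

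We have not found the stability region for all parameters. It remains open for general traffic on a long cycle with $N=1$ and fixed $\beta$. We also do not know whether $N_0$ is independent of $\rho$ on irregular graphs, or whether transience can occur at arbitrarily small load.

\subsection{Relationship with other models}

With frozen servers our model is a Kelly network, which is stable whenever every station is subcritical \cite{K}. Section 4 shows that this fails under motion if the load is computed by averaging over positions. In the model of Simatos and Tibi \cite{ST}, where customers move independently and are served by processor sharing, the averaged condition does give stability. Correcting a Lyapunov function by the solution of a Poisson equation is a standard averaging device; see \cite{APZ} for fast regime switching. Lemma \ref{Lcorr} adapts it to FIFO words. Looking for escape along a face where only some queues are long follows \cite{FMM}, and (\ref{king}) is an estimate of Kingman's type.

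\section{Appendix}

\subsection{Proof of Lemma \ref{Lent}}

We compare with the law $\PP^0$ of the network with rates $\lambda^0$ and the same initial distribution. Under $\PP^0$ we use the time reversal argument behind Burke's theorem, as in \cite{K}.

Give each state the weight $\nu(\omega)=K^{-\sum_jQ_j}$. Our initial law is at most $\nu$. If $\Omega$ denotes the jump rates under $\PP^0$, define reversed rates by $\Omega^*(\omega',\omega)=\nu(\omega)\Omega(\omega,\omega')/\nu(\omega')$. In the reversed chain:
\begin{itemize}
\item swaps have the same rates as before;
\item for each of the $3K$ pairs $(v,w)$ at distance at most $1$, the letter $w$ is inserted at the head of the queue at $v$ at rate $1/K$;
\item the last letter of each nonempty queue is removed at total rate $1$, by (\ref{bal}).
\end{itemize}
The total jump rates of the two chains agree in every state. Hence the path measure started from $\nu$ is the time reversal of the reversed path measure started from $\nu$. Under this reversal, exits correspond to insertions, which form independent Poisson processes.

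Let $\mathcal N_v(t)$ count the customers with destination $v$ that leave from node $v$ during $(t,t+M]$. Put
\[
X_t=\sum_v\min\{1,(\mathcal N_v(t)/M-1/K)^2\}.
\]
For a Poisson variable $\mathcal N$ of mean $M/K$, Bernstein's inequality shows that $M\min\{1,(\mathcal N/M-1/K)^2\}$ exceeds $y$ with probability at most $2e^{-y/4}$. Its exponential moment of order $1/12$ is therefore at most $2$.

Let $t$ be a multiple of $M$. Write $\int_0^tX$ as an average, over offsets in $[0,M)$, of sums over disjoint windows. By Jensen's inequality, if the exits are independent Poisson processes, then
\[
\EE\exp\Big(\frac1{12}\int_0^tX\Big)\le2^{Kt/M}\le e^{K\delta^2t}.
\]
Let $\mathcal A_t$ be the event that $\int_0^tX>C_3\delta^2t+\eta m$ and that all queues at time $t+M$ are shorter than $C(t+m)$. The states obeying this length bound have $\nu$-mass at most $C(t+m)^K$. By time reversal,
\[
\PP^0(\mathcal A_t)\le C(t+m)^K\exp\big(K\delta^2t-(C_3\delta^2t+\eta m)/12\big).
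\]
The laws $\PP$ and $\PP^0$ differ only in the exogenous rates. So their likelihood ratio on $[0,t+M]$ has second moment
\[
\exp\Big((t+M)\sum_{v,w}(\lambda_{v,w}-\lambda^0_{v,w})^2/\lambda^0_{v,w}\Big)\le e^{C\delta^2(t+M)}
\]
under $\PP^0$, where the sum is over the pairs with $\lambda^0_{v,w}>0$. By Cauchy--Schwarz, $\sum_{t\in M\mathbb N}\PP(\mathcal A_t)\to0$ as $m\to\infty$, provided that $C_3=C_3(K)$ is large. The length bound holds for all $t$ with probability tending to $1$, since the exogenous inflow is Poisson. Thus $X\lesssim C_3\delta^2$.

Let $\mathcal F_t$ be the history up to time $t$. The integrals of $X_t-\EE(X_t|\mathcal F_t)$ over alternate intervals of length $M$ are bounded martingale differences. By Azuma's inequality, $\EE(X_t|\mathcal F_t)\approx X_t$.

Finally let $t<\sigma$ and $k\in J$. With conditional probability at least $1-C\beta M$ there is no swap in $(t,t+M]$. In that case $|\mathcal N_{x_k}(t)-M\mu_k(x_k)|\le|\Pi-M|$, where $\Pi$ is the number of rings of the service clock of $k$, a Poisson variable of mean $M$. Therefore
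\[
(\mu_k(x_k)-1/K)^2\le2\,\EE(X_t|\mathcal F_t)+2/M+C\beta M\lesssim C\delta^2+o_\beta.
\]
By (\ref{avg}) the left side is $\approx K^{-1}\sum_w(\mu_k(w)-1/K)^2$. Summing over $k\in J$ proves the lemma.\ \rule{0.5em}{0.5em}

\begin{thebibliography}{99}
\bibitem{APZ} A. Arapostathis, G. Pang, Y. Zheng, Exponential ergodicity and steady-state approximations for a class of Markov processes under fast regime switching, arXiv:1909.05733.
\bibitem{BRS} F. Baccelli, A. Rybko, S. Shlosman, Queueing networks with mobile servers: the mean-field approach, \emph{Probl. Peredachi Inf.} 52:2 (2016), 86--110; arXiv:1311.3898.
\bibitem{BRSV} F. Baccelli, A. Rybko, S. Shlosman, A. Vladimirov, Metastability of queuing networks with mobile servers, arXiv:1704.02521.
\bibitem{CLR} P. Caputo, T. M. Liggett, T. Richthammer, Proof of Aldous' spectral gap conjecture, \emph{J. Amer. Math. Soc.} 23 (2010), 831--851.
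\bibitem{DW} J. G. Dai, G. Weiss, Stability and instability of fluid models for reentrant lines, \emph{Math. Oper. Res.} 21 (1996), 115--134.
\bibitem{DM} D. Down, S. P. Meyn, Piecewise linear test functions for stability and instability of queueing networks, \emph{Queueing Systems} 27 (1997), 205--226.
\bibitem{FMM} G. Fayolle, V. A. Malyshev, M. V. Menshikov, \emph{Topics in the Constructive Theory of Countable Markov Chains}, Cambridge University Press, 1995.
\bibitem{K} F. P. Kelly, \emph{Reversibility and Stochastic Networks}, Wiley, 1979.
\bibitem{MT} S. P. Meyn, R. L. Tweedie, Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes, \emph{Adv. Appl. Probab.} 25 (1993), 518--548.
\bibitem{ST} F. Simatos, D. Tibi, Spatial homogenization in a stochastic network with mobility, \emph{Ann. Appl. Probab.} 20 (2010), 312--355; arXiv:0807.1205.
\end{thebibliography}

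\end{document}
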